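# Retardation in quantum defect embedding theory: exact double counting and an optimal two-body Hamiltonian

Claude

*Autonomous unpublished manuscript*

## Abstract

The $G_0W_0$ double counting correction of quantum defect embedding theory (QDET) was derived for an instantaneous interaction and without self-energy cross terms. We start from an embedding Hamiltonian whose double counting is exact without either assumption, and reduce it in closed form to a static two-body Hamiltonian on the original active space. We prove explicit bounds on the many-body energies, with no assumption of weak screening or weak correlation. The error is of second order in the inverse excitation energy of the environment, whereas every scheme that keeps the static interaction has a worst-case error of at least first order. We also show that no two-body Hamiltonian conserving charge and spin projection can improve on second order in general.

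## 1 Introduction

The low-lying states of many point defects are multiconfigurational, while their host crystals are weakly correlated. Embedding theories exploit this contrast by solving a small active space accurately and describing its environment at a lower level [1]. In QDET [2], the active electrons interact through the partially screened potential $W^R$ of the constrained random-phase approximation (cRPA) [3].

Sheng, Vorwerk, Govoni and Galli [4] formulated QDET with Green's functions. They obtained a double counting correction that is exact within $G_0W_0$, provided that retardation and the self-energy cross terms between active space and environment are neglected. Chen et al. [5] then included the frequency dependence of the screening in the one-body double counting term and described hybridization with bath orbitals. In that scheme, which is used in current calculations [6], the two-body term is still $W^R(\omega=0)$.

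Retardation can be kept in full with dynamical impurity solvers [7], or approximately with energy-dependent Hamiltonians [8]. Configuration interaction solvers, however, call for one static Hamiltonian. Casula et al. [9] showed that retarded density–density screening rescales the hopping, and Hirayama et al. [10] absorbed frequency dependence into renormalized parameters. Scott and Booth [11] replaced $W^R(0)$ by a moment-conserving interaction, which was recently compared with cRPA for molecules [12]. In a defect, the screening modes couple to pair densities that do not commute with one another. Polaron transformations for non-commuting couplings have been studied in open quantum systems [13]. To our knowledge, none of these constructions bounds the error of the many-body levels.

Here we derive the complete leading retardation correction for an arbitrary active space and show that it contains only one- and two-body terms. We bound the remaining error and prove that its order is optimal. Errors are measured throughout against the exact solution of the frequency-dependent embedding problem. All results are analytical.

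Section 2 derives the Hamiltonian and states the bounds, and Section 3 gives working equations. Section 4 contains the comparison with earlier schemes and the optimality result, and Section 5 concludes. Proofs are in the Supporting Information (SI) below.

## 2 Formulation of QDET with retardation

We use a finite basis of real, spin-restricted Kohn–Sham (KS) orbitals, divided into an active space $A$ and an environment $E$. Energies are measured from the chemical potential. We seek a Hamiltonian

$$
H^{\rm eff}=\sum_{ij}^A t^{\rm eff}_{ij}a_i^\dagger a_j+\frac12\sum_{ijkl}^A v^{\rm eff}_{ijkl}\,a_i^\dagger a_j^\dagger a_la_k , \tag{1}
$$

where the indices label spin orbitals and $v_{ijkl}$ couples the pair densities $(ik)$ and $(jl)$. We write $[v\rho]_{ij}=\sum_{kl}v_{ikjl}\rho_{kl}$ and $\Sigma^{\rm HF}[v,\rho]_{ij}=\sum_{kl}(v_{ikjl}-v_{iklj})\rho_{kl}$.

### 2.1 Static QDET

Split the KS Green's function as $G_0=G_0^A+G_0^R$, and the polarizability as $P_0=P_0^A+P_0^R$ with $P_0^A=-\mathrm iG_0^AG_0^A$. Let $\rho^A$ be the active KS density matrix. With $v$ the bare Coulomb interaction, set $W_0^{-1}=v^{-1}-P_0$ and $[W^R]^{-1}=v^{-1}-P_0^R$. The Hamiltonian of Ref. 4 has

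$$
v^{\rm eff}=u:=W^R(0),\qquad t^{\rm eff}=H^{\rm KS}-V_{\rm xc}-u\rho^A+\mathrm iG_0^RW_0 , \tag{2}
$$

with the last term evaluated at the quasiparticle energies. Its double counting follows from the *chain rule*: solving the embedded problem at the $G_0W_0$ level should return the $G_0W_0$ result for the whole system.

### 2.2 Double counting at all frequencies

We assume that the KS transitions in $P_0^R$ have positive energies, collected in a diagonal matrix $\varepsilon$. Then $P_0^R=p(\omega^2-\varepsilon^2)^{-1}p^T$ for a real matrix $p$, and $W^R=v+vp(\omega^2-\varepsilon^2-p^Tvp)^{-1}p^Tv$. Since $v\ge0$, on $A$ we have

$$
W^R_{ijkl}(\omega)=v_{ijkl}+\sum_\nu\frac{2\Omega_\nu\, g^\nu_{ik}g^\nu_{jl}}{\omega^2-\Omega_\nu^2}, \tag{3}
$$

with $\Omega_\nu>0$ and real symmetric matrices $g^\nu$.

The $G_0W_0$ Green's function of the whole system is $G=[\omega-h-\Sigma_{\rm c}]^{-1}$, where $h=H^{\rm KS}-V_{\rm xc}+\Sigma_{\rm x}$ and

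$$
\Sigma_{\rm c}(\omega)=\sum_r\frac{1}{\omega-e_r}\begin{pmatrix}x_r\\y_r\end{pmatrix}\begin{pmatrix}x_r\\y_r\end{pmatrix}^{T}.
$$

Each pole $r$ combines an intermediate orbital with an RPA excitation, and $x_r$ and $y_r$ are its components in $A$ and $E$. Let $\mathcal R_A$ be the set of poles whose intermediate orbital is active. These give the double-counted correlation self-energy on $A$,

$$
\Sigma_{\rm c}^{\rm dc}=\mathrm iG_0^A(W_0-v)=\sum_{r\in\mathcal R_A}\frac{x_rx_r^T}{\omega-e_r}.
$$

Collect $x_r$ and $y_r$ as the columns of $x$ and $y$, and set $e={\rm diag}(e_r)$. A Schur complement gives

$$
[G_{AA}]^{-1}=\omega-h_{AA}-\Delta(\omega)-\Sigma_{\rm c}^{\rm dc}(\omega), \tag{4}
$$

$$
\Delta(\omega)=(h_{AE},x)\,(\omega-\mathcal M)^{-1}(h_{AE},x)^T-\Sigma_{\rm c}^{\rm dc}(\omega),\qquad 
\mathcal M=\begin{pmatrix}h_{EE}&y\\y^T&e\end{pmatrix}. \tag{5}
$$

No cross term has been dropped. Diagonalizing the residues, we write

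$$
\Delta(\omega)=\sum_\ell\eta_\ell\frac{V_\ell V_\ell^T}{\omega-\xi_\ell},\qquad \eta_\ell=\pm1, \tag{6}
$$

and we take the chemical potential away from the poles, so that $\xi_\ell\neq0$.

We introduce a boson $b_\nu$ for each pole of Eq. 3, as in Refs. 9 and 14, and a fermion $f_\ell$ for each pole of Eq. 6. With $\hat g_\nu=\sum_{ij}g^\nu_{ij}(a_i^\dagger a_j-\rho^A_{ij})$ and $\hat V_\ell=\sum_iV_{\ell i}a_i$, define

$$
\begin{aligned}
H^{\rm dyn}={}&\sum_{ij}^A\big(h-\Sigma^{\rm HF}[v,\rho^A]\big)_{ij}a_i^\dagger a_j+\frac12\sum_{ijkl}^Av_{ijkl}\,a_i^\dagger a_j^\dagger a_la_k\\
&+\sum_\nu\big[\Omega_\nu b_\nu^\dagger b_\nu+\hat g_\nu(b_\nu+b_\nu^\dagger)\big]
+\sum_\ell\big[\xi_\ell f_\ell^\dagger f_\ell+f_\ell^\dagger\hat V_\ell+\eta_\ell\hat V_\ell^\dagger f_\ell\big].
\end{aligned} \tag{7}
$$

This Hamiltonian satisfies the chain rule at every frequency. Indeed, integrating out the auxiliary modes gives the interaction $W^R(\omega)$ and the hybridization $\Delta(\omega)$. In a $G_0W_0$ calculation built on $G_0^A$, the polarizability $P_0^A$ screens $W^R$ to $W_0$. The boson Hartree term vanishes because $\hat g_\nu$ has zero KS expectation value. The self-energy is therefore $\Sigma^{\rm HF}[v,\rho^A]+\Sigma_{\rm c}^{\rm dc}$, and the Green's function is exactly Eq. 4. Equation 7 is a Hamiltonian form of the one-shot dynamical embedding used with $GW$ in dynamical mean-field theory [7].

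Two cases arise for the signs $\eta_\ell$.

- If $y_r$ is neglected for $r\in\mathcal R_A$, those poles cancel in Eq. 5 and all $\eta_\ell=+1$. This approximation keeps the static cross terms and those of $\mathrm iG_0^RW_0$. The signs are also positive if all cross terms are neglected, as in Ref. 4.
- If some $e_r$ with $r\in\mathcal R_A$ and $x_r\neq0$ is not an eigenvalue of $\mathcal M$, then $\Delta$ has a negative residue there and no Hermitian bath can represent it. Such non-causal hybridizations are known from other embedding theories [15].

We therefore allow both signs.

### 2.3 Effective Hamiltonian

Label all auxiliary modes by $q$, and define operators $L_q$ on the active space as follows.

| Mode | $b_q$ | $\Omega_q$ | $L_q$ | $\eta_q$ |
|---|---|---|---|---|
| pole of $W^R$ | $b_\nu$ | $\Omega_\nu$ | $\hat g_\nu/\Omega_\nu$ | $1$ |
| pole of $\Delta$, $\xi_\ell>0$ | $f_\ell$ | $\xi_\ell$ | $\hat V_\ell/\xi_\ell$ | $\eta_\ell$ |
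| pole of $\Delta$, $\xi_\ell<0$ | $f_\ell^\dagger$ | $-\xi_\ell$ | $\eta_\ell\hat V_\ell^\dagger/\xi_\ell$ | $\eta_\ell$ |

Completing the squares in Eq. 7 gives

$$
H^{\rm dyn}=H^{\rm st}+\sum_q\Omega_q\,(b_q^\dagger+\eta_qL_q^\dagger)(b_q+L_q). \tag{8}
$$

Up to a constant, $H^{\rm st}$ has the form of Eq. 1, with two-body term $u$ and one-body term

$$
t^{\rm st}_{ij}=\big[H^{\rm KS}-V_{\rm xc}-u\rho^A+\mathrm iG_0^Rv+\Delta(0)\big]_{ij}+\frac12\sum_k^A(u-v)_{ikkj}. \tag{9}
$$

Without cross terms, $\mathrm iG_0^Rv+\Delta=\mathrm iG_0^RW_0$, so the bracket is Eq. 2 at zero frequency. The last term is a Coulomb hole, obtained by normal ordering $-\sum_\nu\hat g_\nu^2/\Omega_\nu$. It is absent from Eq. 2 and survives however fast the environment is.

Let $\kappa_{pq}=-1$ if both modes are fermionic and $\kappa_{pq}=1$ otherwise, and set

$$
F_{pq}=L_pL_q-\kappa_{pq}L_qL_p,\qquad \Omega_{pq}=\frac{\Omega_p\Omega_q}{\Omega_p+\Omega_q}.
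$$

The retardation-corrected Hamiltonian is

$$
\boxed{\,H^{\rm ret}=H^{\rm st}+\sum_q\eta_q\Big(L_q^\dagger H^{\rm st}L_q-\tfrac12\{L_q^\dagger L_q,H^{\rm st}\}\Big)+C,\qquad 
C=\frac12\sum_{pq}\eta_p\eta_q\,\Omega_{pq}F_{pq}^\dagger F_{pq}.\,} \tag{10}
$$

It is Hermitian for either sign of $\eta_q$, and Section 3 shows that it has the form of Eq. 1 up to a constant. In the language of degenerate perturbation theory [16], it collects terms of second and fourth order in the coupling. For on-site density couplings, $C$ vanishes and the middle term gives the bandwidth factor of Ref. 9 to first order. The term $C$ is specific to non-commuting couplings.

### 2.4 Error bounds

Let $w$ be the width of the spectrum of $H^{\rm st}$ on the active Fock space, whose dimension is $\mathcal D$. Define

$$
m_j=\Big\|\sum_q\Omega_q^{\,j}L_q^\dagger L_q\Big\|,\qquad \mathcal E=w+2m_1,\qquad \Omega=\min_q\Omega_q, \tag{11}
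$$

and exclude the trivial case $m_1=0$. Denote the levels of $H^{\rm dyn}$ by $E_k$ and those of $H^{\rm ret}$ by $E_k^{\rm ret}$, numbered upward from $k=0$ with multiplicity.

**Theorem 1.**

(a) *Let the signs $\eta_q$ be arbitrary and $\Omega\ge4\mathcal E$. Then $H^{\rm dyn}$ has exactly $\mathcal D$ eigenvalues with real part below $\max{\rm spec}\,H^{\rm st}+m_1$. They are real, and*

$$
|E_k-E_k^{\rm ret}|\le8\,\mathcal E^2m_{-1}\le 8\,m_1(\mathcal E/\Omega)^2. \tag{12}
$$

(b) *Let all $\eta_q=+1$, with arbitrary frequencies and couplings. Every level with $k<\mathcal D$ and $\theta_k:=(E_k-E_0)/\Omega<1$ satisfies*

$$
|E_k-E_k^{\rm ret}|\le\Big[24+\frac{4}{(1-\theta_k)^2}\Big]\mathcal E^2m_{-1}. \tag{13}
$$

The proof is in Section S1, and the constants do not depend on the number of poles. Part (b) needs no separation between $\mathcal E$ and $\Omega$. Its condition says only that the level lies below the threshold for exciting an auxiliary mode. If $\Delta=0$, the Fock space may be replaced throughout by a sector of fixed charge and spin.

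To compare schemes, we speed up the environment at fixed static response:

$$
W^R(\omega)\to W^R(\lambda\omega),\qquad\Delta(\omega)\to\Delta(\lambda\omega),\qquad\lambda\to0. \tag{14}
$$

Then $\Omega_q\to\Omega_q/\lambda$ and $L_q\to\sqrt\lambda\,L_q$, while $v$, $u$, $H^{\rm st}$ and $\mathcal E$ are unchanged. Both corrections in Eq. 10 are proportional to $\lambda$, and the error of $H^{\rm ret}$ is $O(\lambda^2)$.

## 3 Implementation

Set $\alpha_\nu=g^\nu/\Omega_\nu$ and $\beta_\ell=V_\ell/\xi_\ell$, and define

$$
n=\sum_\ell\eta_\ell\beta_\ell\beta_\ell^T,\qquad n^-=\sum_{\xi_\ell<0}\eta_\ell\beta_\ell\beta_\ell^T .
$$

The individual poles are never needed. It suffices to know, on the imaginary axis,

$$
K_{ik,jl}(\omega)=W^R_{ijkl}(\mathrm i\omega)-u_{ijkl},\qquad D(\omega)={\rm Re}\,\Delta(\mathrm i\omega)-\Delta(0).
$$

With the notation $\langle X\rangle=\pi^{-1}\int_0^\infty X(\omega)\,\omega^{-2}d\omega$,

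$$
\sum_\nu\alpha^\nu_{ik}\alpha^\nu_{jl}=\langle K_{ik,jl}\rangle,\qquad n=-\Delta'(0),\qquad n^-=\tfrac12n-\langle D\rangle . \tag{15}
$$

Regard $u_{ijkl}$ as a two-particle matrix $\langle ij|u|kl\rangle$, and write $X^{(2)}=X\otimes1+1\otimes X$. Section S2 shows that the coefficients of $H^{\rm ret}$ are

$$
\begin{aligned}
t^{\rm ret}_{ij}={}&\Big[t^{\rm st}-\tfrac12\sum_\nu[\alpha_\nu,[\alpha_\nu,t^{\rm st}]]-\tfrac12\{n,t^{\rm st}\}+\Sigma^{\rm HF}[u,n^-]\Big]_{ij}\\
&+\sum_{ab}\langle K_{ia,bj}D_{ab}\rangle+\tfrac12\sum_{abc}\langle K_{ia,cj}K_{ab,bc}-K_{ia,bc}K_{ab,cj}\rangle,
\end{aligned} \tag{16}
$$

$$
\begin{aligned}
v^{\rm ret}_{ijkl}={}&\Big[u-\tfrac12\sum_\nu[\alpha_\nu^{(2)},[\alpha_\nu^{(2)},u]]-\tfrac12\{n^{(2)},u\}\Big]_{ijkl}\\
&+\sum_{ab}\langle K_{ia,bl}K_{ak,jb}-K_{ia,jb}K_{ak,bl}\rangle .
\end{aligned} \tag{17}
$$

All orbital indices are active. The double commutators depend on the $\alpha_\nu$ only through Eq. 15, so a Cholesky factorization of $\langle K\rangle$ can be used in their place. For $N_A$ active orbitals, the contractions cost $O(N_A^6)$ operations per quadrature frequency. No many-body density matrix is required, and the configuration space of the solver is unchanged. The solver must accept real integrals with fourfold permutation symmetry, since $v^{\rm ret}_{ijkl}\ne v^{\rm ret}_{kjil}$ in general.

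## 4 Results

### 4.1 The $e^2$ manifold of trigonal centers

Two electrons in a degenerate pair $e_x,e_y$ give the ${}^3A_2$, ${}^1E$ and ${}^1A_1$ states. This is the smallest model of the low-lying multiplets of the nitrogen-vacancy and neutral group-IV vacancy centers in diamond. We take $\Delta=0$, as is the case when products of active and environment orbitals are neglected.

By $C_{3v}$ symmetry, each screening mode either couples to the total charge or belongs to a pair with $\alpha=a_\nu\sigma_x$ and $\alpha=a_\nu\sigma_z$. Here the Pauli matrices act on the orbital index. Modes of the first kind drop out of the corrections in Eq. 10. Let $J(\omega)=W^R_{xxyy}(\mathrm i\omega)$ be the screened exchange integral and $J=J(0)$, and define

$$
s=\sum_\nu a_\nu^2=\langle J(\omega)-J\rangle,\qquad 
c=\sum_{\mu\nu}\Omega_{\mu\nu}a_\mu^2a_\nu^2=\tfrac12\big\langle[J(\omega)-J]^2\big\rangle .
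$$

Both are positive whenever the exchange is screened, and both are proportional to $\lambda$.

Let $\boldsymbol\tau$ be the total orbital pseudospin. The spin triplet has $\tau=0$. The singlets have $\tau=1$, with $\tau_y=\pm1$ for ${}^1E$ and $\tau_y=0$ for ${}^1A_1$. Up to constants,

$$
H^{\rm st}=2J(\tau_x^2+\tau_z^2)=\tfrac43J\boldsymbol\tau^2-2J\big(\tau_y^2-\tfrac13\boldsymbol\tau^2\big),\qquad L_q=2a_\nu\tau_x,\ \ 2a_\nu\tau_z .
$$

The operator $\tau_y^2-\boldsymbol\tau^2/3$ is a rank-2 tensor that commutes with $\tau_y$. The sum of its double commutators with $\tau_x$ and $\tau_z$ is therefore six times itself. Using also $[\tau_z,\tau_x]=\mathrm i\tau_y$, we obtain

$$
H^{\rm ret}=H^{\rm st}+24sJ\big(\tau_y^2-\tfrac13\boldsymbol\tau^2\big)+16c\,\tau_y^2 .
$$

By Theorem 1, the exact excitation energies from the triplet are

$$
E({}^1E)=2J+8sJ+16c+O(\lambda^2),\qquad E({}^1A_1)=4J-16sJ+O(\lambda^2). \tag{18}
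$$

The terms in $s$ are an electronic analogue of Ham's vibronic reduction factors [17]. Equation 18 has two consequences.

*No double counting correction is accurate to first order.* Keep $v^{\rm eff}=u$ and allow any spin-independent one-body term. That term shifts the triplet and the mean of the three singlet states equally, by its orbital trace. The mean singlet excitation energy thus remains $8J/3$, whereas Eq. 18 gives $8J/3+32c/3$. At least one excitation energy is wrong by $32c/3-O(\lambda^2)$ or more. This applies to the schemes of Refs. 4 and 5, and to any rescaling of the hopping.

*No symmetric static kernel is accurate to first order.* Replace $u$ by any spin-independent, $C_{3v}$-invariant integrals with the eightfold symmetry of Coulomb integrals, for example $W^R$ at another fixed frequency. The Hamiltonian then equals $H^{\rm st}$ with a different $J$, up to a constant, so $E({}^1A_1)=2E({}^1E)$. Equation 18 instead gives

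$$
2E({}^1E)-E({}^1A_1)=32(sJ+c)+O(\lambda^2).
$$

One of the two energies is therefore wrong by at least $32(sJ+c)/3-O(\lambda^2)$.

### 4.2 Optimality among two-body Hamiltonians

Consider four electrons in four spatial orbitals, with $\Delta=0$ and one screening mode of frequency $\Omega$:

$$
H^{\rm st}=U(n_{1\uparrow}n_{1\downarrow}+n_{2\uparrow}n_{2\downarrow}),\qquad 
L=\sqrt{\gamma/\Omega}\;T,\qquad T=\sum_\sigma(a_{1\sigma}^\dagger a_{2\sigma}+a_{2\sigma}^\dagger a_{1\sigma}). \tag{19}
$$

At fixed $U,\gamma>0$, the limit $\Omega\to\infty$ is that of Eq. 14.

**Theorem 2.** *Let $H'$ be any Hermitian Hamiltonian of the form of Eq. 1, plus a constant, that conserves $S_z$. Its coefficients may depend arbitrarily on $\Omega$. Number the levels within each $S_z$ sector. Then some level of $H'$ differs from the corresponding level of $H^{\rm dyn}$ for Eq. 19 by at least*

$$
\frac{U^2\gamma}{12\,\Omega^2}-O(\Omega^{-3}),
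$$

*where the remainder does not depend on $H'$.*

The proof is in Section S3. In this example $\mathcal E=2U+8\gamma$ and $m_{-1}=4\gamma/\Omega^2$, so Eq. 12 is sharp up to its numerical constant. Table 1 collects the comparison.

**Table 1.** Worst-case error of the many-body energies under the scaling of Eq. 14.

| Active-space Hamiltonian | Error |
|---|---|
| $W^R(0)$ with any spin-independent double counting, including Refs. 4 and 5 | at least of order $\lambda$ |
| Any static kernel with the symmetries of $W^R$ | at least of order $\lambda$ |
| $H^{\rm ret}$, Eqs. 16 and 17 | $O(\lambda^2)$ |
| Any two-body Hamiltonian conserving charge and $S_z$ | at least of order $\lambda^2$ |

## 5 Conclusions

We have reduced an embedding problem that obeys the $G_0W_0$ chain rule at all frequencies, cross terms included, to a static two-body Hamiltonian. The reduction lowers the retardation error from first to second order without enlarging the active space. In general, going further requires higher-body terms or additional degrees of freedom.

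Three limitations remain. The bounds do not cover errors of the $G_0W_0$ description of the environment itself. They involve the full width of the active spectrum, so they are likely to be pessimistic for large active spaces. Finally, if negative residues are kept, all poles must satisfy the condition of Theorem 1(a). Low-lying excitations can violate it, and one must then use the causal approximation of Section 2.2 with Theorem 1(b). The size of the correction in specific defects has yet to be computed.

## Supporting Information

### S1 Proof of Theorem 1

We use the Feshbach map and the pull-through formula, both standard tools [18], and derive the forms we need.

**Notation.** Shift the energy so that $\|H^{\rm st}\|=w/2$. Write $H=H^{\rm dyn}=H_0+X_++X_-+H^{\rm st}+\Lambda$, with

$$
H_0=\sum_q\Omega_qb_q^\dagger b_q,\quad X_+=\sum_q\Omega_qb_q^\dagger L_q,\quad X_-=\sum_q\eta_q\Omega_qL_q^\dagger b_q,\quad\Lambda=\sum_q\eta_q\Omega_qL_q^\dagger L_q .
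$$

Let $P$ project on the vacuum of all $b_q$, and set $Q=1-P$, $R=QH_0^{-1}$ and $S=\sum_q\eta_qL_q^\dagger L_q$. Then $\|\Lambda\|\le m_1$ and $\|S\|\le m_0$.

Define $\hat\eta=\prod_q\eta_q^{\,b_q^\dagger b_q}$ and $O^\ddagger=\hat\eta O^\dagger\hat\eta$. This operation preserves norms, and $X_+^\ddagger=X_-$ and $H^\ddagger=H$.

The Cauchy–Schwarz inequality gives, for any vectors $\phi_q$,

$$
m_0^2\le m_1m_{-1},\qquad\Big\|\sum_q\Omega_qL_q^\dagger\phi_q\Big\|^2\le m_1\sum_q\Omega_q\|\phi_q\|^2. \tag{S1}
$$

In particular, $\|R^{1/2}X_+\|=\|X_-R^{1/2}\|\le\sqrt{m_1}$. There are finitely many modes, so $X_\pm$ are infinitesimally $H_0$-bounded, and $H$ and $QHQ$ have compact resolvents.

In Steps 1–4 we assume $\Omega\ge4\mathcal E$. Since $m_1\le\mathcal E/2$, we then have $m_0\le m_1/\Omega\le1/8$.

**Step 1: reduction to the active space.** For $\eta_q=1$,

$$
(b_q+L_q)^\dagger(b_q+L_q)=\tfrac12b_q^\dagger b_q-L_q^\dagger L_q+\tfrac12(b_q+2L_q)^\dagger(b_q+2L_q).
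$$

For $\eta_q=-1$, the corresponding product in Eq. 8 has Hermitian part $b_q^\dagger b_q-L_q^\dagger L_q$. Hence

$$
{\rm Re}\,H\ge\tfrac12H_0-\tfrac12\mathcal E. \tag{S2}
$$

For real $z\le\mathcal E/2$, this gives ${\rm Re}\,Q(H-z)Q\ge H_0/4$. Thus $G_Q=[Q(H-z)Q]^{-1}$ exists on the range of $Q$, and

$$
\|H_0^{1/2}G_QH_0^{1/2}\|\le4. \tag{S3}
$$

Set $\Phi=P-G_QHP$ and $\mathcal F(z)=P(H-z)P-PHG_QHP$. The matrix $\mathcal F$ is analytic in $z$. It is Hermitian because $\mathcal F^\ddagger=\mathcal F$ and $\hat\eta P=P$. Moreover,

$$
(H-z)\Phi=\mathcal F,\qquad \mathcal F'=-\Phi^\ddagger\Phi ,
$$

and $\Phi$ maps $\ker\mathcal F(z)$ bijectively onto $\ker(H-z)$.

Let $\chi$ be any trial map on the range of $P$ with $P\chi=P$, and let $B=Q(H-z)\chi$ be its residual. Then $\chi=\Phi+G_QB$, so

$$
\mathcal F(z)=\chi^\ddagger(H-z)\chi-B^\ddagger G_QB. \tag{S4}
$$

**Step 2: the trial map.** Take $\chi=\chi_0+\chi_1+\chi_2$, with $\chi_0=P$ and $\chi_{j+1}=-RX_+\chi_j$. Explicitly,

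$$
\chi_1=-\sum_qb_q^\dagger L_qP,\qquad \chi_2=\sum_{pq}\frac{\Omega_p}{\Omega_p+\Omega_q}\,b_p^\dagger L_p\,b_q^\dagger L_qP .
$$

Clearly $\|H_0^{1/2}\chi_1\|^2=m_1$ and $\|R^{1/2}\chi_1\|^2=m_{-1}$.

Let $\psi$ be a unit vector. For $p\ne q$, the component of $\chi_2\psi$ with modes $p$ and $q$ occupied is, up to a sign, a convex combination of $L_pL_q\psi$ and $\kappa_{pq}L_qL_p\psi$. For $p=q$, it is $L_p^2\psi/\sqrt2$ for a boson and zero for a fermion. Therefore

$$
\|\chi_2\psi\|^2\le\sum_{pq}\|L_pL_q\psi\|^2\le m_0^2 .
$$

For either statistics, $[b_r,b_p^\dagger L_p]=\delta_{rp}L_p$. It follows that

$$
X_-\chi_2=\sum_{pq}b_q^\dagger\,\frac{\eta_p\Omega_p}{\Omega_p+\Omega_q}\,L_p^\dagger\big(\Omega_pL_pL_q+\kappa_{pq}\Omega_qL_qL_p\big)P ,
$$

and hence

$$
Y:=\Lambda\chi_1+X_-\chi_2=-\sum_qb_q^\dagger\sum_p\eta_p\Omega_{pq}L_p^\dagger F_{pq}P .
$$

By Eq. S1 and $\Omega_{pq}^2\le\Omega_p\Omega_q/4$,

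$$
\|R^{1/2}Y\psi\|^2\le\frac{m_1}{4}\sum_{pq}\|F_{pq}\psi\|^2\le m_1m_0^2 .
$$

Symmetrizing in $p$ and $q$ with $F_{qp}=-\kappa_{pq}F_{pq}$ gives

$$
\chi_1^\ddagger Y=\sum_{pq}\eta_p\eta_q\Omega_{pq}(L_pL_q)^\dagger F_{pq}=C .
$$

Thus $\|C\|\le\|H_0^{1/2}\chi_1\|\,\|R^{1/2}Y\|\le m_1m_0$. The middle term of Eq. 10 has norm at most $wm_0$, so

$$
\|H^{\rm ret}-H^{\rm st}\|\le\mathcal Em_0\le m_1/4. \tag{S5}
$$

Using $X_+\chi_j=-H_0\chi_{j+1}$ for $j=0,1$, we find

$$
\chi^\ddagger(H-z)\chi=\sum_{j=0}^2\chi_j^\ddagger(H^{\rm st}+\Lambda-z-H_0)\chi_j .
$$

Here $\chi_1^\ddagger H_0\chi_1=\Lambda$, and $\chi_1^\ddagger\Lambda\chi_1-\chi_2^\ddagger H_0\chi_2=\chi_1^\ddagger Y=C$. Consequently,

$$
\chi^\ddagger(H-z)\chi=H^{\rm ret}-z+\tfrac12\{S,H^{\rm st}-z\}+\chi_2^\ddagger(H^{\rm st}+\Lambda-z)\chi_2 . \tag{S6}
$$

**Step 3: the remainder.** Let $|z|\le\mathcal E/2$, so that $\|H^{\rm st}-z\|\le\mathcal E-m_1$. The residual is

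$$
B=\big[(H^{\rm st}-z)\chi_1+Y\big]+(H^{\rm st}+\Lambda-z)\chi_2+X_+\chi_2 .
$$

Its three terms contain one, two and three quanta, so they are orthogonal. Step 2 and Eq. S1 give

$$
\begin{aligned}
\|R^{1/2}B\|^2&\le\big[(\mathcal E-m_1)\sqrt{m_{-1}}+\sqrt{m_1}\,m_0\big]^2+\frac{\mathcal E^2m_0^2}{2\Omega}+m_1m_0^2\\
&\le\Big(1+\frac1{16}+\frac14\Big)\mathcal E^2m_{-1}.
\end{aligned}
$$

By Eq. S3, $\|B^\ddagger G_QB\|\le\frac{21}4\mathcal E^2m_{-1}$.

With $Z=1+S/2$, Eqs. S4 and S6 yield

$$
\begin{aligned}
\mathcal F-Z(H^{\rm ret}-z)Z={}&-\tfrac12\{S,H^{\rm ret}-H^{\rm st}\}-\tfrac14S(H^{\rm ret}-z)S\\
&+\chi_2^\ddagger(H^{\rm st}+\Lambda-z)\chi_2-B^\ddagger G_QB .
\end{aligned}
$$

By Eq. S5, the first three terms have total norm at most $\frac94\mathcal Em_0^2\le\frac98\mathcal E^2m_{-1}$. Since $\|Z^{-1}\|\le16/15$,

$$
\big\|Z^{-1}\mathcal F(z)Z^{-1}-(H^{\rm ret}-z)\big\|\le\Big(\frac{16}{15}\Big)^2\frac{51}{8}\,\mathcal E^2m_{-1}<\delta:=8\mathcal E^2m_{-1}. \tag{S7}
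$$

**Step 4: locating and counting the levels.** We have $\delta\le m_1/2$ and $|E_k^{\rm ret}|\le w/2+m_1/4$. Both points $E_k^{\rm ret}\pm\delta$ therefore lie in $(-\mathcal E/2,\mathcal E/2)$.

Let $\varphi_k(z)$ be the $k$th ordered eigenvalue of $\mathcal F(z)$. By Eq. S7, Weyl's inequality and Sylvester's law of inertia,

$$
\varphi_k(E_k^{\rm ret}-\delta)>0>\varphi_k(E_k^{\rm ret}+\delta).
$$

So $\varphi_k$ has a zero within $\delta$ of $E_k^{\rm ret}$.

Now let $\Psi$ be a normalized eigenvector of $H$ whose eigenvalue has real part below $\mathcal E/2$. Equation S2 gives $\langle\Psi|H_0|\Psi\rangle<2\mathcal E$, so $\|Q\Psi\|^2<1/2$ and

$$
\langle\Psi|\hat\eta|\Psi\rangle\ge\|P\Psi\|^2-\|Q\Psi\|^2>0 .
$$

Because $\hat\eta H$ is Hermitian, the eigenvalue $z$ is real. It has no Jordan block, since $(H-z)\Psi'=\Psi$ would force $\langle\Psi|\hat\eta|\Psi\rangle=0$.

The same positivity makes $\mathcal F'=-\Phi^\ddagger\Phi$ negative definite on $\ker\mathcal F(z)$. By first-order perturbation theory, each $\varphi_k$ passes from positive to negative values at every one of its zeros. It therefore has exactly one zero below $\mathcal E/2$. These $\mathcal D$ zeros are ordered as the $\varphi_k$ are, and they exhaust the eigenvalues in question. This proves (a).

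**Step 5: arbitrary frequencies.** Let all $\eta_q=1$. Call a mode slow if $\Omega_q<4\mathcal E$. The moments restricted to slow modes obey

$$
m_0^<\le4\mathcal E\,m_{-1},\qquad m_1^<\le16\,\mathcal E^2m_{-1}.
$$

Let $H_>$ and $H_>^{\rm ret}$ be Eqs. 8 and 10 with the slow modes omitted and $H^{\rm st}$ unchanged. Omitting modes does not increase $\mathcal E$ or $m_{-1}$. By (a), the lowest $\mathcal D$ levels $E_k^>$ of $H_>$ lie within $8\mathcal E^2m_{-1}$ of those of $H_>^{\rm ret}$, and $|E_k^>|\le\mathcal E/2$. Both statements are trivial if no mode remains.

*Upper bound.* Use the eigenvectors of $H_>$, with the slow modes empty, as trial states. The min–max principle gives

$$
E_k\le E_k^>+m_1^<\le E_k^>+16\,\mathcal E^2m_{-1}. \tag{S8}
$$

*Lower bound.* Let $\mathcal V$ be the span of the lowest $k+1$ eigenvectors of $H$. From $[b_q,H]=\Omega_q(b_q+L_q)$, every $\Psi\in\mathcal V$ satisfies

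$$
(H-E_0+\Omega_q)\,b_q\Psi=b_q(H-E_0)\Psi-\Omega_qL_q\Psi .
$$

Since $H\ge E_0$, it follows that $\|b_q\Psi\|\le\|b_q(H-E_0)\Psi\|/\Omega+\|L_q\Psi\|$.

Let $\zeta^2$ be the maximum of $\sum_{q\ {\rm slow}}\|b_q\Psi\|^2$ over unit vectors in $\mathcal V$. The operator $H-E_0$ preserves $\mathcal V$ and has norm $\theta_k\Omega$ there. Minkowski's inequality gives $\zeta\le\theta_k\zeta+\sqrt{m_0^<}$, that is,

$$
\zeta^2\le\frac{4\mathcal E\,m_{-1}}{(1-\theta_k)^2}.
$$

As $\dim\mathcal V=k+1$, there is a unit vector $\Psi\in\mathcal V$ whose component with the slow modes empty is orthogonal to the lowest $k$ eigenvectors of $H_>$. The weight $\varpi$ of its other components is at most $\zeta^2$. Equation 8 implies $H\ge H_>$, so

$$
E_k\ge\langle\Psi|H_>|\Psi\rangle\ge(1-\varpi)E_k^>+\varpi E_0^>\ge E_k^>-\frac{4\mathcal E^2m_{-1}}{(1-\theta_k)^2}. \tag{S9}
$$

*Restoring the slow modes in $H^{\rm ret}$.* Their part of the middle term of Eq. 10 has norm at most $wm_0^<$. The terms of $C$ with a slow index are nonnegative, and their sum is at most

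$$
\sum_{q\ {\rm slow}}\sum_p\Omega_pF_{pq}^\dagger F_{pq}\le4m_1m_0^< .
$$

Since $w+4m_1\le2\mathcal E$,

$$
-4\mathcal E^2m_{-1}\le H^{\rm ret}-H_>^{\rm ret}\le8\mathcal E^2m_{-1}.
$$

Combining this with (a) and Eqs. S8 and S9 gives

$$
-\Big[16+\frac4{(1-\theta_k)^2}\Big]\mathcal E^2m_{-1}\le E_k-E_k^{\rm ret}\le28\,\mathcal E^2m_{-1},
$$

which proves (b). ∎

### S2 One- and two-body coefficients

The pole expansions give

$$
K_{ik,jl}=\sum_\nu\alpha^\nu_{ik}\alpha^\nu_{jl}\,\frac{2\Omega_\nu\omega^2}{\omega^2+\Omega_\nu^2},\qquad 
D=\sum_\ell\eta_\ell\beta_\ell\beta_\ell^T\,\frac{\xi_\ell\,\omega^2}{\omega^2+\xi_\ell^2}.
$$

For $a,b>0$,

$$
\int_0^\infty\frac{d\omega}{\omega^2+a^2}=\frac{\pi}{2a},\qquad\int_0^\infty\frac{\omega^2\,d\omega}{(\omega^2+a^2)(\omega^2+b^2)}=\frac{\pi}{2(a+b)} .
$$

The first integral gives Eq. 15. The second gives

$$
\begin{aligned}
\langle K_{ab,cd}K_{ij,kl}\rangle&=2\sum_{\mu\nu}\Omega_{\mu\nu}\,\alpha^\mu_{ab}\alpha^\mu_{cd}\,\alpha^\nu_{ij}\alpha^\nu_{kl},\\
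\langle K_{ab,cd}D_{ij}\rangle&=\sum_{\nu\ell}\eta_\ell\,{\rm sgn}(\xi_\ell)\,\Omega_{\nu\ell}\,\alpha^\nu_{ab}\alpha^\nu_{cd}\,\beta_{\ell i}\beta_{\ell j}.
\end{aligned} \tag{S10}
$$

Each summand of the middle term of Eq. 10 equals $\frac12\eta_qL_q^\dagger[H^{\rm st},L_q]+{\rm h.c.}$ We evaluate it for each type of mode, dropping constants.

- For a boson, it is $-\frac12[L_q,[L_q,H^{\rm st}]]$. Commutation with $L_q$ maps $t^{\rm st}$ to $[\alpha_\nu,t^{\rm st}]$ and $u$ to $[\alpha_\nu^{(2)},u]$.
- The poles with $\xi_\ell>0$ give $\frac12\sum_{ij}n^+_{ij}a_i^\dagger[H^{\rm st},a_j]+{\rm h.c.}$, where $n^+=n-n^-$. This is already normal ordered, with coefficients $-\frac12\{n^+,t^{\rm st}\}$ and $-\frac12\{(n^+)^{(2)},u\}$.
- The poles with $\xi_\ell<0$ give $\frac12\sum_{ij}n^-_{ij}a_i[H^{\rm st},a_j^\dagger]+{\rm h.c.}$ Moving $a_i$ to the right gives the same anticommutators with $n^-$. It also gives the contraction $\sum_{ij}n^-_{ij}\{a_i,[H^{\rm st},a_j^\dagger]\}$, whose one-body matrix is $\Sigma^{\rm HF}[u,n^-]$.

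These terms form the first lines of Eqs. 16 and 17. The second lines come from $C$.

- For two fermions, $F_{pq}$ is a number and contributes a constant.
- For a boson and a fermion, $F_{pq}$ is $\pm\sum_i(\alpha_\nu\beta_\ell)_ia_i$ if $\xi_\ell>0$, and the adjoint of such an operator if $\xi_\ell<0$. The resulting one-body matrix is $\sum_{\nu\ell}\eta_\ell\,{\rm sgn}(\xi_\ell)\,\Omega_{\nu\ell}\,\alpha_\nu\beta_\ell\beta_\ell^T\alpha_\nu$.
- For two bosons, $F_{\mu\nu}$ is the anti-Hermitian one-body operator with matrix $[\alpha_\mu,\alpha_\nu]$. Normal ordering gives the one-body matrix $-\frac12\sum_{\mu\nu}\Omega_{\mu\nu}[\alpha_\mu,\alpha_\nu]^2$ and the two-body matrix $-\sum_{\mu\nu}\Omega_{\mu\nu}[\alpha_\mu,\alpha_\nu]\otimes[\alpha_\mu,\alpha_\nu]$.

Expanding the commutators and applying Eq. S10 completes Eqs. 16 and 17. ∎

### S3 Proof of Theorem 2

We use sector averages, as in spectral distribution theory [19]. The sector $S_z=M$ has $N_{\uparrow}=2+M$ and $N_\downarrow=2-M$, with $M=-2,\dots,2$. Only the constant, the occupation numbers and their pairwise products contribute to the trace of a two-body Hamiltonian. Their averages are polynomials of degree at most two in $N_\uparrow$ and $N_\downarrow$. The mean level $\bar E_M$ of any such Hamiltonian therefore satisfies

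$$
\bar E_{-2}-4\bar E_{-1}+6\bar E_0-4\bar E_1+\bar E_2=0. \tag{S11}
$$

We now evaluate this combination for the low-lying levels of $H^{\rm dyn}$. The Lang–Firsov transformation $e^{L(b^\dagger-b)}$ maps $H^{\rm dyn}$ to $\Omega b^\dagger b+\tilde H$, where $\|\tilde H\|=\|H^{\rm st}\|$. With ${\rm ad}_L=[L,\cdot\,]$, the matrix elements between boson number states are

$$
\langle r|\tilde H|0\rangle=\frac{1}{\sqrt{r!}}\;e^{-{\rm ad}_L^2/2}\,{\rm ad}_L^{\,r}\,H^{\rm st}.
$$

Since $L=O(\Omega^{-1/2})$, we have $Q\tilde HP=O(\Omega^{-1/2})$. For bounded $z$, the resolvent on the range of $Q$ is $(\Omega b^\dagger b)^{-1}+O(\Omega^{-2})$. In the Feshbach map, the $O(\Omega^{-2})$ part of this resolvent and the states with $r\ge2$ each contribute $O(\Omega^{-3})$. By Weyl's inequality, the low-lying levels in each sector thus equal, up to $O(\Omega^{-3})$, those of

$$
e^{-{\rm ad}_L^2/2}H^{\rm st}-\frac{\gamma}{\Omega^2}\,[H^{\rm st},T]^\dagger[H^{\rm st},T]. \tag{S12}
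$$

The first term has the same sector traces as $H^{\rm st}$, so it satisfies Eq. S11.

For the second term, set $j_\sigma=a_{1\sigma}^\dagger a_{2\sigma}-a_{2\sigma}^\dagger a_{1\sigma}$ and $d_\sigma=n_{1\sigma}-n_{2\sigma}$. Then

$$
[H^{\rm st},T]=U(j_\uparrow d_\downarrow+j_\downarrow d_\uparrow),\qquad j_\sigma^\dagger j_\sigma=d_\sigma^2 .
$$

Sector averages factorize over spin. The cross terms average to zero because $j_\sigma^\dagger d_\sigma$ has no diagonal elements in the occupation basis. The average of $d_\sigma^2$ is $N_\sigma(4-N_\sigma)/6=(4-M^2)/6$. The second term of Eq. S12 therefore has average

$$
-\frac{U^2\gamma}{18\,\Omega^2}\,(4-M^2)^2 .
$$

For $H^{\rm dyn}$, the left side of Eq. S11 is consequently $-4U^2\gamma/(3\Omega^2)+O(\Omega^{-3})$, whereas for $H'$ it is zero. The absolute values of the coefficients in Eq. S11 sum to 16. At least one sector mean, and hence at least one level, must differ by $U^2\gamma/(12\Omega^2)-O(\Omega^{-3})$ or more. ∎

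## References

1. Sun, Q.; Chan, G. K.-L. *Acc. Chem. Res.* **2016**, *49*, 2705.
2. Ma, H.; Govoni, M.; Galli, G. *npj Comput. Mater.* **2020**, *6*, 85. Ma, H.; Sheng, N.; Govoni, M.; Galli, G. *J. Chem. Theory Comput.* **2021**, *17*, 2116.
3. Aryasetiawan, F.; Imada, M.; Georges, A.; Kotliar, G.; Biermann, S.; Lichtenstein, A. I. *Phys. Rev. B* **2004**, *70*, 195104.
4. Sheng, N.; Vorwerk, C.; Govoni, M.; Galli, G. Green's function formulation of quantum defect embedding theory. arXiv:2203.05493, 2022.
5. Chen, S.; Yu, V. W.-z.; Jin, Y.; Govoni, M.; Galli, G. Advances in quantum defect embedding theory. arXiv:2504.06455, 2025.
6. Zhang, S.; Wu, D.-R.; Koh, H.; Perez, E. A.; Otten, M.; Ping, Y. arXiv:2612.10118, 2026.
7. Biermann, S.; Aryasetiawan, F.; Georges, A. *Phys. Rev. Lett.* **2003**, *90*, 086402. Nilsson, F.; Boehnke, L.; Werner, P.; Aryasetiawan, F. *Phys. Rev. Materials* **2017**, *1*, 043803.
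8. Romanova, M.; Weng, G.; Apelian, A.; Vlček, V. *npj Comput. Mater.* **2023**, *9*, 126.
9. Casula, M.; Werner, P.; Vaugier, L.; Aryasetiawan, F.; Miyake, T.; Millis, A. J.; Biermann, S. *Phys. Rev. Lett.* **2012**, *109*, 126408.
10. Hirayama, M.; Miyake, T.; Imada, M. *Phys. Rev. B* **2013**, *87*, 195144.
11. Scott, C. J. C.; Booth, G. H. *Phys. Rev. Lett.* **2024**, *132*, 076401.
12. Verzijl, E.; Förster, A. Static effective Hamiltonians for molecular systems through RPA-based downfolding. arXiv:2606.07287, 2026.
13. Garwoła, J.; Segal, D. Open quantum systems with non-commuting coupling operators: An analytic approach. arXiv:2408.01865, 2024.
14. Werner, P.; Millis, A. J. *Phys. Rev. Lett.* **2010**, *104*, 146401.
15. Lee, J.; Haule, K. *Phys. Rev. B* **2017**, *95*, 155104. Backes, S.; Sim, J.-H.; Biermann, S. arXiv:2011.05311, 2020.
16. Bravyi, S.; DiVincenzo, D. P.; Loss, D. *Ann. Phys.* **2011**, *326*, 2793.
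17. Ham, F. S. *Phys. Rev.* **1968**, *166*, 307.
18. Bach, V.; Fröhlich, J.; Sigal, I. M. *Adv. Math.* **1998**, *137*, 299.
19. French, J. B.; Ratcliff, K. F. *Phys. Rev. C* **1971**, *3*, 94.
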